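\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\ot}{\otimes}
\newcommand{\e}{\varepsilon}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cP}{\mathcal P}
\newcommand{\cO}{\mathcal O}
\newcommand{\tr}{\triangleright}
\newcommand{\uq}{\mathbf u_q(\mathfrak{sl}_2)}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Gal}{Gal}

\numberwithin{equation}{section}
\newtheorem{lema}{Lemma}[section]
\newtheorem{theorem}[lema]{Theorem}
\newtheorem{cor}[lema]{Corollary}
\newtheorem{prop}[lema]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[lema]{Example}
\theoremstyle{remark}
\newtheorem{remark}[lema]{Remark}

\begin{document}

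\title[Semisimple sub-Hopf algebras of index $p^2$]
{Semisimple sub-Hopf algebras of index $p^2$ and applications to dimension $p^4$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $p$ be an odd prime and let $H$ be a Hopf algebra of dimension $p^n$ over an
algebraically closed field of characteristic $0$. Beattie and Garc\'ia showed that
in dimension $27$ such an $H$ is semisimple, pointed or copointed.

We prove, for all $p$ and all $n$, that if $H$ has a semisimple sub-Hopf algebra
of index at most $p^2$, then the coradical of $H$ or of $H^*$ is a sub-Hopf algebra.
The case $n=3$ gives the classification in dimension $p^3$. For every $n\geq4$ the
bound $p^2$ is best possible. We then show that, up to duality, the only Hopf
algebras of dimension $81$ for which the conclusion fails are extensions of a
Frobenius-Lusztig kernel by the group algebra of order $3$.
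\end{abstract}

\maketitle

\section{Introduction}

Prime powers are the first test for any method of classifying Hopf algebras by
dimension. Let $p$ be an odd prime and $\Bbbk$ an algebraically closed field of
characteristic zero. In dimension $p$ there is only the group algebra \cite{Z}, and
in dimension $p^2$ there are only group algebras and Taft algebras \cite{Ma2,Ng}.

In dimension $p^3$ the semisimple Hopf algebras were found in \cite{Ma1} and the
pointed ones in \cite{AS,CD,SvO}. Garc\'ia \cite{G} conjectured that these and their
duals exhaust the list. The main theorem of Beattie and Garc\'ia \cite{BG} confirms
this for dimension $27$. In higher dimensions the natural substitute for pointedness
is the \emph{Chevalley property}, meaning that the coradical is a sub-Hopf algebra.
It plays this role in the classification for dimension $16$ \cite{GV}.

Three recent papers bring arithmetic methods to such questions. Zhen, Liu and Yu
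\cite{ZLY} settled dimension $pq$, and Guo, Li and Lu \cite{GLL} settled prime
dimension in positive characteristic. Both use the regular character. Etingof,
Gelaki, Nikshych and Ostrik \cite{EGNO} classified tensor categories of prime
dimension by extending formal codegrees to the nonsemisimple case.

In this paper we treat all dimensions $p^n$ together. Our main result,
Theorem \ref{thm:main}, is the following. \emph{If $H$ is nonsemisimple of dimension
$p^n$ and $K$ is a semisimple sub-Hopf algebra of index at most $p^2$, then either
$K$ is the coradical of $H$, or the coradical of $H$ or of $H^*$ is a sub-Hopf
algebra of index $p$.} For $n=3$ the hypothesis always holds for $H$ or for $H^*$, so
the theorem contains Garc\'ia's conjecture, and with it the main theorem of
\cite{BG}. For each $n\geq 4$ there is a Hopf algebra whose grouplikes span a
sub-Hopf algebra of index $p^3$, such that neither it nor its dual has the Chevalley
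property (Example \ref{ex:sharp}).

The tools are developed in Sections \ref{sec:prel} and \ref{sec:rot}. The chief one
is a congruence modulo $p$ between the Galois conjugates of a codegree
(Proposition \ref{prop:cong}). It allows a class equation to produce central
grouplikes when $H$ is not semisimple.

In the last section we prove the main theorem and apply it to dimension $p^4$. We
finish with dimension $81$, where no hypothesis is needed: \emph{either $H$ or $H^*$
has the Chevalley property or is an extension of $\uq$ by $\Bbbk C_3$}
(Theorem \ref{thm:81}). For $p\geq5$ we obtain the corresponding statement only when
$H$ or $H^*$ has more than $p$ grouplikes or a nontrivial central one. The remaining
case is left open.

\section{Preliminaries}\label{sec:prel}

\subsection{Conventions}\label{subsec:conv}
Throughout, $p$ is an odd prime, $H$ is a Hopf algebra of dimension $N=p^n$ over
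$\Bbbk$, and $A=H^*$. We write $H_0$ for the coradical, $G(H)$ for the group of
grouplikes and $\Delta(y)=y_1\ot y_2$. The index of a sub-Hopf algebra $K$ is
$[H:K]=\dim H/\dim K$. We regard $\overline\Q\subseteq\Bbbk$ as a subfield of
$\mathbb C$ and fix a valuation $v$ on it with $v(p)=1$. When no modulus is shown,
$a\equiv b$ means $v(a-b)>0$.

A \emph{module} is a finite dimensional left $A$-module, that is, a right
$H$-comodule. The one-dimensional modules correspond to the elements of $G(H)$. For
$V$ simple, $P(V)$ and $I(V)$ are its projective cover and injective hull, and
$[M:V]$ is its multiplicity as a composition factor of $M$. Projective and injective
modules coincide, and the socle of $P(V)$ is simple of dimension $\dim V$.

We use the following results freely.
\begin{itemize}
\item Relative Hopf modules over a sub-Hopf algebra are free \cite{NZ}. Thus all
sub-Hopf algebras and quotients have $p$-power dimension. Also, if $W$ is simple and
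$g\ot W\cong W$ for some $1\neq g\in G(H)$, then the coefficient coalgebra of $W$ is
free over $\Bbbk\langle g\rangle$, so $p$ divides $\dim W$.
\item $H$ is semisimple if and only if $A$ is, if and only if $S^2=\id$
\cite{LR1,LR2}.
\item $S^{4N}=\id$, and $S^4=\id$ if $G(H)$ and $G(A)$ are trivial \cite{R}.
\item A semisimple Hopf algebra of dimension $p^k>1$ has a central grouplike of
order $p$ \cite{Ma2}.
\end{itemize}

A nonsplit extension between one-dimensional modules gives a nontrivial
skew-primitive element of $H$. If there is one, then there is one of the form
\begin{equation}\label{eq:x}
\Delta(x)=x\ot1+g\ot x,\qquad gx=qxg,\qquad g\in G(H),\quad q\neq1 .
\end{equation}
If $q$ has order $k$, then $x^k\in\Bbbk(1-g^k)$, and the elements $g^ix^j$ with
$j<k$ form a basis of the sub-Hopf algebra $\Bbbk\langle g,x\rangle$; see \cite{AS}.

\subsection{The regular character}
The character $\chi_V$ of a module $V$ lies in $H$. The characters span a subring
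$\cR_\Z$, the Grothendieck ring, and a subalgebra $\cR=\cR_\Z\ot\Bbbk$ of $H$. We
often write $V$ for $\chi_V$. Put
\[
e=\frac1N\chi_A=\frac1N\sum_{V\text{ simple}}\dim P(V)\,\chi_V .
\]
Since $V\ot A$, $A\ot V$ and the dual of the regular module are free, we have
$\chi_Ve=e\chi_V=(\dim V)e$ and $S(e)=e$. So $e$ is a cocommutative idempotent. This
goes back to Larson and Radford, and is used in \cite{KMS,ZLY,GLL}.

Let $e'\in A$ be the idempotent obtained in the same way from the regular
$H$-module. Define
\[
\St=Ae',\qquad s=s(H)=\dim\St .
\]
The projective module $\St$ will play the part that the Frobenius-Perron object plays
in \cite{EGNO}. For $y\in\cR$ let $m(y)=N^{-1}\Tr(L_y)$, where $L_y$ is left
multiplication on $H$. Then
\begin{equation}\label{eq:m}
m(V)=\chi_V(e')=\dim\Hom_A(\St,V)\in\Z .
\end{equation}
Hence $\St\cong\bigoplus_V P(V)^{m(V)}$, and $P(\Bbbk)$ is a summand of $\St$.

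If $K\subseteq H$ is a semisimple sub-Hopf algebra, $\Irr_K$ denotes the set of
simple $K$-comodules. The normalized integral of $K$ is
$e_K=(\dim K)^{-1}\sum_{X\in\Irr_K}(\dim X)\chi_X$.

\begin{lema}\label{lem:s}
\begin{enumerate}
\item[$(i)$] $s(H)=s(H^*)=\dim He=\dim eH$.
\item[$(ii)$] If $K\subseteq H$ is a semisimple sub-Hopf algebra, then $s\leq[H:K]$,
and equality implies $H_0=K$. If $H$ is pointed, then $s=\dim P(\Bbbk)$.
\item[$(iii)$] Let $z$ be a central grouplike of $A$ and $A'=A/(z-1)A$. Then $A$ and
$A'$ have the same modules $P(\Bbbk)$ and $\St$.
\end{enumerate}
\end{lema}

\begin{proof}
$(i)$ As $S$ fixes $e$ and $e'$, we get
$s=\dim e'A=m(A)=\Tr(L_e)=\dim eH=\dim He$.

$(ii)$ We have $e_Ke=ee_K=e$, so $eH\subseteq e_KH$. The latter has dimension $[H:K]$
by freeness. If the two are equal, then $e_K=ee_K=e$. Every irreducible character
occurs in $e$, so then every simple module is in $\Irr_K$. If $H$ is pointed, all
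$P(V)$ have dimension $N/|G(H)|$ and $e=e_{\Bbbk G(H)}$, which gives the last claim.

$(iii)$ The algebra $A'$ is a direct factor of $A$, so a simple $A'$-module has the
same projective cover over both. The algebra $H$ is graded by the eigenvalues of
$y\mapsto z(y_1)y_2$, with identity component $(A')^*$. If $z$ acts nontrivially on a
simple module $V$, then $\chi_V$ is homogeneous of nontrivial degree and $m(V)=0$.
Otherwise $m(V)$ is the same for $A$ and $A'$, because $H$ is free over $(A')^*$.
\end{proof}

The letter $\rho$ will denote an irreducible representation of $\cR$. Each $\rho$ is
defined over a number field, and one of them is $\dim$. Let $n_\rho$ be the
multiplicity of $\rho$ in the left $\cR$-module $H$. It is positive since
$\cR\subseteq H$, and
\begin{equation}\label{eq:mrho}
N\,m(y)=\sum_\rho n_\rho\Tr\rho(y),\qquad y\in\cR .
\end{equation}
The eigenvalues of $\rho(V)$ are algebraic integers of absolute value at most
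$\dim V$, by the Perron-Frobenius theorem. The next lemma is a prime power
counterpart of a congruence in \cite[Section 3.2]{ZLY}.

\begin{lema}\label{lem:local}
For $y\in\cR_\Z$, every eigenvalue $\lambda$ of $\rho(y)$ satisfies
$\lambda\equiv\dim y$. Hence $\cR_\Z/p\cR_\Z$ is a local ring with residue field
$\mathbb F_p$.
\end{lema}

\begin{proof}
Let $\cO$ be the completed valuation ring at $v$ of a number field that splits $\cR$
and contains the eigenvalues of $y$. Let $u\in\cR_\Z\ot\cO$ be an idempotent. By
\eqref{eq:mrho}, $Nm(u)=\sum n_\rho\rk\rho(u)$ is an integer between $0$ and $N$. By
\eqref{eq:m} it lies in $N\cO$. As $N$ is a power of $p$, this integer is $0$ or $N$,
so $u=0$ or $u=1$. Thus $\cO[y]$ has no nontrivial idempotents, and it is local by
Hensel's lemma. So all eigenvalues of $y$ are congruent to $\dim y$, and $y-\dim y$
is nilpotent modulo $p$.
\end{proof}

\subsection{Semisimple sub-Hopf algebras}
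Let $K\subseteq H$ be a semisimple sub-Hopf algebra. For a simple module $W$ put
\[
a_W=\sum_{X\in\Irr_K}\dim X\,[X\ot W:W],\qquad\text{and put}\qquad r=\dim e_K\cR .
\]
Taking the trace of $e_K$ on $\cR$ gives $r\dim K=\sum_Wa_W$.

\begin{lema}\label{lem:K}
Let $W$ be a simple module.
\begin{enumerate}
\item[$(i)$] For $X\in\Irr_K$, the modules $X\ot W$ and $W\ot X$ are semisimple, and
$P(X)\cong P(\Bbbk)\ot X$.
\item[$(ii)$] $\dim W\dim P(W)\geq a_W\dim P(\Bbbk)$. Equality holds if and only if
$[V\ot W:W]=0$ for all simple $V\notin\Irr_K$.
\item[$(iii)$] $[H:K]\geq r\dim P(\Bbbk)$. If this is an equality, then so is $(ii)$
for every $W$.
\item[$(iv)$] If $p$ does not divide $\dim W$, then $a_W=1$.
\end{enumerate}
\end{lema}

\begin{proof}
$(i)$ The algebra $A$ is a $K$-module algebra by $(k\cdot a)(y)=a(yk)$. Its radical
$J$ is $K$-stable by a theorem of Linchenko \cite{Li}, whose proof we recall. Since
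$S^2=\id$ on $K$, we have $\Tr(L_{k\cdot a})=\e(k)\Tr(L_a)$ for all $a\in A$. So for
$a\in J$ and $b\in A$, multiplication by $(k\cdot a)b=k_1\cdot(a(S(k_2)\cdot b))$ has
trace zero. Hence $k\cdot a\in J$.

As $H_0=J^\perp$, we get $H_0K\subseteq H_0$, and applying $S$ gives
$KH_0\subseteq H_0$. This is the first claim. It implies that for $V$ simple,
$\dim\Hom_A(P(\Bbbk)\ot X,V)=[V\ot X^*:\Bbbk]=\dim\Hom_A(X,V)$, which is the second.

$(ii)$, $(iii)$ Let ${}^*W$ be the dual for which
$\Hom_A(M\ot{}^*W,V)\cong\Hom_A(M,V\ot W)$. Then
$P(W)\ot{}^*W\cong\bigoplus_VP(V)^{[V\ot W:W]}$. Taking dimensions and using $(i)$
gives $(ii)$. Summing over $W$ gives $(iii)$.

$(iv)$ Let $D$ be the sum of those simple submodules of the module algebra
$\End_\Bbbk(W)$ that belong to $\Irr_K$. It is a subalgebra, and $\dim D=a_W$ by
$(i)$. We show that $D=\Bbbk$ by induction on $\dim K$. For $K=\Bbbk$ this is Schur's
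lemma. Otherwise a central grouplike of order $p$ in $K^*$ gives an algebra grading
$D=\bigoplus_{i\in\Z/p}D_i$ by submodules, and $D_0=\Bbbk$ by induction.

Suppose that $D_iD_{-i}\neq0$ for some $i\neq0$. Then $D_i$ is spanned by one
invertible element, so it is a nontrivial one-dimensional module $g$ with
$g\ot W\cong W$. This forces $p\mid\dim W$, contrary to the hypothesis. Therefore
$D_+=\bigoplus_{i\neq0}D_i$ is closed under multiplication. Its homogeneous elements
have $p$-th power zero, so $D_+$ is nilpotent. Then $D_+W$ is a proper submodule of
$W$, and $D_+=0$.
\end{proof}

\section{Cyclic rotations and a class equation}\label{sec:rot}

In this section we use the operators that underlie the higher Frobenius-Schur
indicators \cite{KSZ,NS}. Congruences for their traces appear in the proof of
Cauchy's theorem in \cite{KSZ}, and modulo high powers of a prime in \cite{GLL}. Ours
come from the following lemma.

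\begin{lema}\label{lem:galois}
Let $\Bbbk_0\subseteq\Bbbk$ be a finitely generated field and $\ell$ a prime. There
is an integer $c\geq0$ with the following property. If $j\geq c$ and $E$ is an
operator on a finite dimensional $\Bbbk_0$-space $M$ with $E^{\ell^{j+1}}=\id$, then
\[
\Tr(E^{\ell^j})-\dim M\in\ell^{j-c}\,\Z[\zeta_\ell].
\]
\end{lema}

\begin{proof}
Since $\Bbbk_0\cap\overline\Q$ is a number field, the image in $\Z_\ell^\times$ of
the absolute Galois group of $\Bbbk_0$ contains $1+\ell^{c+1}\Z_\ell$ for some $c$.
An eigenvalue $\lambda$ of $E$ with $\lambda^{\ell^j}\neq1$ has order $\ell^{j+1}$.
Its orbit under this subgroup has $\ell^{j-c}$ elements. They all have the same
multiplicity and the same $\ell^j$-th power.
\end{proof}

Let $V$ be a module and $\theta\in\End_\Bbbk(V)$ a map with
$\theta(au)=S^{-2}(a)\theta(u)$. A tensor $\tau\in V\ot V'$ is invariant exactly when
$(a\ot1)\tau=(1\ot S^{-1}(a))\tau$ for all $a\in A$. It follows that
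$u\ot u'\mapsto u'\ot\theta(u)$ takes invariants to invariants. In particular the
\emph{rotation}
\[
E_k(u_1\ot\dots\ot u_k)=u_2\ot\dots\ot u_k\ot\theta(u_1)
\]
acts on the space $(V^{\ot k})^A$ of invariants, and $E_k^k=\theta^{\ot k}$.

\begin{prop}\label{prop:antipode}
The order of $S^2$ is a power of $p$.
\end{prop}

\begin{proof}
The Hopf automorphism $\iota=S^{2N}$ of $A$ satisfies $\iota^2=\id$, so its trace $T$
is an odd integer. Take $V=A$, $\theta=S^{-2}$ and $k=2^j$. The map
$a\ot u\mapsto a_1\ot a_2u$ is an isomorphism from the free module on
$A^{\ot(k-1)}$ to $A^{\ot k}$, and it commutes with $\iota^{\ot k}$. So
$(A^{\ot k})^A$ has dimension $N^{k-1}$, and $\iota^{\ot k}$ has trace $\pm T^{k-1}$
on it. The sign is the eigenvalue of $\iota$ on a left integral.

Apply Lemma \ref{lem:galois} with $\ell=2$ to $E_k^N$, over a field of definition of
$A$. It gives $\pm T^{k-1}\equiv N^{k-1}\pmod{2^{j-c}}$. Since
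$T^k\equiv N^k\equiv1\pmod{2^j}$, we get $T\equiv\pm N\pmod{2^{j-c}}$ for all large
$j$. Hence $T=\pm N$ and $\iota=\pm\id$. As $\iota(1)=1$, we conclude that
$\iota=\id$.
\end{proof}

We call $A$ \emph{pivotal} if $S^2(a)=waw^{-1}$ for some $w\in G(A)$. If $A$ is
pivotal and not semisimple, then
\begin{equation}\label{eq:pdiv}
p\mid\dim P\qquad\text{for every projective module }P .
\end{equation}
Indeed $\chi_P(w)$ is a composite of module maps $\Bbbk\to P\ot P^*\to\Bbbk$. It
vanishes because $\Bbbk$ is not projective, and it is a sum of $\dim P$ roots of
unity of $p$-power order.

In general let $\widetilde A=A\rtimes\Bbbk\langle w\rangle$, where $w$ is a grouplike
that acts as $S^2$ and has the same order. This Hopf algebra is pivotal, and its
dimension is a power of $p$ by Proposition \ref{prop:antipode}. Put
$\widetilde H=\widetilde A^*$.

\begin{lema}\label{lem:cover}
\begin{enumerate}
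\item[$(i)$] $s(\widetilde H)=s(H)$.
\item[$(ii)$] If $H$ has a semisimple sub-Hopf algebra, then $\widetilde H$ has one
of the same index.
\item[$(iii)$] The projective cover $\widetilde P$ of the trivial
$\widetilde A$-module restricts to $P(\Bbbk)$. The composition factors of
$\widetilde P$ are all one-dimensional if and only if those of $P(\Bbbk)$ are.
\end{enumerate}
In particular, $p$ divides $\dim P(\Bbbk)$ whenever $H$ is not semisimple.
\end{lema}

\begin{proof}
$(i)$ A faithful character of $\langle w\rangle$ is a central grouplike $z$ of
$\widetilde H$, and $\widetilde H/(z-1)\widetilde H=H$. Use
Lemma \ref{lem:s}$(i)$ and $(iii)$.

$(ii)$ If $K\subseteq H$ is semisimple, then $K^*\ot\Bbbk\langle w\rangle$ is a
quotient of $\widetilde A$.

$(iii)$ By Maschke's theorem the radical of $\widetilde A$ is generated by that of
$A$. So $\widetilde P$ is a projective $A$-module with top $\Bbbk$. Suppose a simple
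$\widetilde A$-module contains an eigenvector for $A$. Since $S^2$ fixes every algebra
map $A\to\Bbbk$, the corresponding eigenspace is stable under $w$. Hence the module
is one-dimensional, and the claim follows.
\end{proof}

\subsection{Codegrees}
\emph{Until the end of Corollary \ref{cor:central} we assume that $A$ is pivotal.}
Let $\cP_\Z$ be the Grothendieck group of projective modules and
$\cP=\cP_\Z\ot\Bbbk$. The tensor product makes $\cP$ an $\cR$-bimodule and an
algebra, possibly without unit. The character map $\kappa:\cP\to\cR$ is a bimodule
map, and $xy=\kappa(x)y=x\kappa(y)$ for $x,y\in\cP$.

Define $t:\cP\to\Bbbk$ by $t(P)=\dim P^A$. Rotation with $\theta=w^{-1}$ shows that
$t(xy)=t(yx)$ for $x\in\cP$ and $y\in\cR$. Also $t(I(V)\ot X)=[X^*:V]$, so $t(xy)$ is
a perfect pairing between $\cP$ and $\cR$.

Given $\rho$ and an endomorphism $M$ of its space, put
\[
Q_M=\sum_{V\text{ simple}}\Tr\big(M\rho(V^*)\big)\,I(V)\in\cP .
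\]
This element is characterized by $t(Q_My)=\Tr(M\rho(y))$ for all $y\in\cR$. Therefore
$yQ_My'=Q_{\rho(y)M\rho(y')}$. By Schur's lemma there is a scalar $f_\rho$ such that
\begin{equation}\label{eq:f}
\rho(\kappa(Q_M))=f_\rho M,\qquad\rho'(\kappa(Q_M))=0\quad\text{for }\rho'\not\cong\rho .
\end{equation}
We call $f_\rho$ the \emph{codegree} of $\rho$. For semisimple $A$ it is the formal
codegree of \cite{O}. For one-dimensional $\rho$ it is the codegree of \cite{EGNO},
with injective hulls in place of projective covers. Writing $\rho$ in a basis of a
stable lattice at any given prime shows that $f_\rho$ is an algebraic integer. For
$\rho=\dim$ we have $Q_1=A$ and $f_{\dim}=N$.

By \eqref{eq:m} we have $m(\kappa(x))=t(x\St^*)$ for $x\in\cP$. Take $x=Q_M$ and use
\eqref{eq:mrho} and \eqref{eq:f}. This gives
$n_\rho f_\rho\Tr(M)/N=\Tr(M\rho(\St^*))$ for all $M$, that is,
\begin{equation}\label{eq:class}
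\rho(\St^*)=\tau_\rho\id,\qquad\text{where}\quad N\tau_\rho=n_\rho f_\rho .
\end{equation}
In particular $\tau_{\dim}=n_{\dim}=s$. When $A$ is semisimple, $\tau_\rho=1$ and
\eqref{eq:class} is the class equation of Kac and Zhu \cite{Z}. A related identity
for factorizable categories is \cite[Proposition 4.2]{EGNO}.

In the nonsemisimple case $v(\tau_\rho)$ is positive, but it can be smaller than $1$.
The next proposition is what lets us control it.

\begin{prop}\label{prop:cong}
Suppose that $f=f_\rho\neq0$. Then $f/\sigma(f)\equiv1$ for every
$\sigma\in\Gal(\overline\Q/\Q)$. If moreover $f$ has fewer than $p$ conjugates over
$\Q(\zeta_p)$, then $v(f)$ is an integer.
\end{prop}

\begin{proof}
We use the rotations defined by $\theta=w^{-1}$, so that $E_k^k=\id$ on invariants.
For a prime $\ell$ and a projective module $P$, let $\nu_\ell(P)\in\Z[\zeta_\ell]$ be
the trace of $E_\ell$ on $(P^{\ot\ell})^A$. This is additive in $P$, since $E_\ell$
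moves every mixed summand of $(P\oplus P')^{\ot\ell}$. Extend $\nu_\ell$ linearly.

\emph{Step 1.} Let $F$ be a Galois number field and $\mathfrak l$ an unramified prime
of $F$ over $\ell$, with Frobenius automorphism $\phi$. We claim that
\begin{equation}\label{eq:idem}
\nu_\ell(\phi(x))=t(x)\qquad\text{for every $\mathfrak l$-integral idempotent }
x\in\cP_\Z\ot F .
\end{equation}
Let $\cO$ be the completed valuation ring at $\mathfrak l$. Let $c$ be the constant
of Lemma \ref{lem:galois} for a field over which $A$, $w$ and the indecomposable
projective modules are defined. It is enough to prove that
\begin{equation}\label{eq:witt}
\nu_\ell\big(\phi(x)^{\ell^j}\big)\equiv t\big(x^{\ell^{j+1}}\big)
\pmod{\ell^{j-c}\cO[\zeta_\ell]}
\end{equation}
for all $x\in\cP_\Z\ot\cO$ and $j\geq c$, since for an idempotent neither side
depends on $j$.

Finite sums of roots of unity of order prime to $\ell$ are dense in $\cO$. So we may
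assume that $x=\sum_i\lambda_iP_i$, with repetitions allowed, where the $P_i$ are
indecomposable projectives and the $\lambda_i$ are such roots. Then
$\phi(\lambda_i)=\lambda_i^\ell$. For a word $\mathbf i=(i_1,\dots,i_k)$ write
$P_{\mathbf i}=P_{i_1}\ot\dots\ot P_{i_k}$ and
$\lambda_{\mathbf i}=\lambda_{i_1}\cdots\lambda_{i_k}$. Let $M_\lambda$ be the direct
sum of the spaces $P_{\mathbf i}^A$ over the words of length $\ell^{j+1}$ with
$\lambda_{\mathbf i}=\lambda$. The rotation $E=E_{\ell^{j+1}}$ preserves each
$M_\lambda$, and
\[
\sum_\lambda\lambda\dim M_\lambda=t\big(x^{\ell^{j+1}}\big).
\]
A word contributes to the trace of $E^{\ell^j}$ only if it is the $\ell$-fold
repetition of a word $\mathbf j$ of length $\ell^j$. It then contributes
$\nu_\ell(P_{\mathbf j})$. Hence
\[
\sum_\lambda\lambda\Tr\big(E^{\ell^j}|_{M_\lambda}\big)
=\sum_{\mathbf j}\lambda_{\mathbf j}^\ell\,\nu_\ell(P_{\mathbf j})
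=\nu_\ell\big(\phi(x)^{\ell^j}\big).
\]
Lemma \ref{lem:galois}, applied to each $M_\lambda$, now gives \eqref{eq:witt}.

\emph{Step 2.} Realize $\rho$ over a Galois number field $F$, and choose an
$\cR_\Z$-stable lattice over the valuation ring of $v$. By Lemma \ref{lem:local}, the
ideal $\ker(\dim)$ of $\cR_\Z$ acts on the reduction of the lattice by nilpotent
operators. So it kills a nonzero vector. Choose a basis of the lattice whose first
element lifts this vector. Then the first diagonal entry of $\rho$ satisfies
$\rho_{11}(V)\equiv\dim V$ for all $V$.

Let $M$ be the first diagonal matrix unit and
$Q=Q_M=\sum_V\rho_{11}(V^*)I(V)$. By \eqref{eq:f}, $Q^2=Q\kappa(Q)=fQ$. Also
$t(Q)=1$, and the coefficients of $Q$ are congruent to those of
$A=\sum_V(\dim V)I(V)$.

By Chebotarev's theorem there is an unramified prime $\mathfrak l$ of $F$, over some
$\ell\neq p$, whose Frobenius is $\sigma^{-1}|_F$ and at which $\sigma(Q/f)$ is
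integral. Apply \eqref{eq:idem} to the idempotents $\sigma(Q/f)$ and $A/N$. We obtain
$\nu_\ell(Q)=f/\sigma(f)$ and $\nu_\ell(A)=1$. The numbers $\nu_\ell(I(V))$ are
algebraic integers, so $\nu_\ell(Q)\equiv\nu_\ell(A)$. This is the first assertion.

\emph{Step 3.} Under the extra hypothesis, the Galois closure $F_0$ of
$\Q(\zeta_p,f)$ has degree prime to $p$. So $F_0$ is tamely ramified at $v$. Let
$\pi$ be a uniformizer and $k$ the ramification index, and write $v(f)=i/k$. The map
$\sigma\mapsto\sigma(\pi)/\pi$ takes the inertia group onto the group of $k$-th roots
of unity in the residue field. On the inertia group,
$\sigma(f)/f\equiv(\sigma(\pi)/\pi)^i$. By Step 2, $k$ divides $i$.
\end{proof}

\begin{cor}\label{cor:central}
If $f_\rho\neq0$ and $v(f_\rho)\geq v(N)$, then $\rho$ is one-dimensional, and $A$
has a central grouplike that acts on each simple module $V$ as $\rho(V)/\dim V$.
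\end{cor}

\begin{proof}
By Proposition \ref{prop:cong} all conjugates of $f_\rho$ have the same valuation. So
$f_\rho/N$ is a nonzero algebraic integer. In terms of matrix entries, \eqref{eq:f}
reads $\sum_V\rho_{ij}(V^*)\rho_{kl}(I(V))=f_\rho\delta_{il}\delta_{jk}$. Thus $\rho$
takes the module $\bigoplus_VV^*\ot I(V)$, of dimension $N$, to the scalar
$f_\rho\dim\rho$. All conjugates of this scalar have absolute value at most $N$.
Taking norms, we find that $\dim\rho=1$ and $|f_\rho|=N$.

The rest is the argument of \cite[Lemma 4.3]{EGNO}. We have
\[
f_\rho=\sum_{V,W}[I(V):W]\,\rho(V^*)\rho(W),\qquad
N=\sum_{V,W}[I(V):W]\dim V\dim W ,
\]
and the term with $V=W=\Bbbk$ is positive. So $\rho(V^*)\rho(W)=\dim V\dim W$
whenever $[I(V):W]\neq0$. Hence $\xi(V)=\rho(V)/\dim V$ has absolute value $1$ and is
constant on blocks. Since $\rho$ is multiplicative, $\xi(U)=\xi(V)\xi(W)$ for every
composition factor $U$ of $V\ot W$. Therefore the central element that acts on each
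block by $\xi$ is grouplike.
\end{proof}

We end this section with a first application. Here $A$ need not be pivotal.

\begin{prop}\label{prop:onedim}
Suppose that all composition factors of $P(\Bbbk)$ are one-dimensional. Then
$s=\dim P(\Bbbk)$. Moreover, if $H$ is not pointed, then $A$ has a nontrivial central
grouplike that acts trivially on all one-dimensional modules.
\end{prop}

\begin{proof}
By Lemma \ref{lem:cover} we may replace $A$ by $\widetilde A$. Indeed, if $H$ is not
pointed then neither is $\widetilde H$, and a grouplike of $\widetilde A$ on which the
characters of $\langle w\rangle$ are trivial lies in $A$. So let $A$ be pivotal. By
Lemma \ref{lem:s}$(ii)$, $(iii)$ and induction on $N$, the first assertion follows
from the second.

Assume that $H$ is not pointed. Put $G=G(H)$, $d=\dim P(\Bbbk)$ and
$e_G=e_{\Bbbk G}$. Then $d|G|<N$. The module $I(\Bbbk)=P(\Bbbk)^*$ has
one-dimensional factors, so $x_0=d^{-1}e_GI(\Bbbk)e_G$ satisfies $\kappa(x_0)=e_G$.
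For $y\in e_G\cP e_G$ we have $y=y\kappa(x_0)=\kappa(y)x_0$. Hence $\kappa$ is an
algebra isomorphism $e_G\cP e_G\to e_G\cR e_G$.

We show that this algebra is semisimple. Let $G$ act on the simple modules by tensor
product on the left, and for an orbit $O$ put $P_O=\bigoplus_{W\in O}P(W)$. Since
$P(W)$ is a summand of $P(\Bbbk)\ot W$, all composition factors of $P_O$ lie in $O$.
So $t(P_O\ot P_{O'}^*)=\dim\Hom_A(P_{O'},P_O)$ is zero for $O\neq O'$ and positive for
$O=O'$. Every rational element $y$ of $e_G\cP e_G$ is a combination of the $P_O$, so
$t(yy^*)>0$ if $y\neq0$. It follows that $yy^*$ is not nilpotent. Thus the radical is
zero.

By \eqref{eq:f} we conclude that $f_\rho\neq0$ whenever $\rho(e_G)\neq0$, and that the
unit $x_0$ is the sum of the elements $Q_{\rho(e_G)}/f_\rho$ over these $\rho$.
Applying $t$ gives
\[
\frac1{d|G|}=\frac1N+\sum_{\rho\neq\dim,\ \rho(e_G)\neq0}\frac{\rk\rho(e_G)}{f_\rho}.
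\]
As $v(d|G|)<v(N)$, some $\rho$ in the sum has $v(f_\rho)\geq v(N)$. Now apply
Corollary \ref{cor:central}. The grouplike it provides acts trivially on the
one-dimensional modules because $\rho(e_G)\neq0$.
\end{proof}

\section{Hopf algebras of dimension $p^n$}

\subsection{Known results for small $n$}\label{subsec:known}
Semisimple Hopf algebras of dimension $p$ or $p^2$ are group algebras, and the
nonsemisimple ones are Taft algebras \cite{Z,Ma2,Ng}. Simple modules over a
semisimple Hopf algebra of dimension $p^3$ have dimension $1$ or $p$ \cite{Ma1}.

From the list of nonsemisimple pointed Hopf algebras of dimension $p^3$
\cite{AS,CD,SvO}, reproduced in \cite{G}, we need two facts. First, the
Frobenius-Lusztig kernels $\uq$ are the only ones with no nontrivial algebra map to
$\Bbbk$. Second, the only ones with nonpointed dual are $\uq$ and
\[
\mathbf r(q)=\Bbbk\langle g,x\mid gx=qxg,\ g^{p^2}=1,\ x^p=1-g^p\rangle ,
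\]
where $q$ has order $p$ and $x$ is as in \eqref{eq:x}. As an algebra, $\mathbf r(q)$
is the product of a Taft algebra and $p-1$ matrix algebras of size $p$.

\subsection{Semisimple sub-Hopf algebras of index $p^2$}
We first use the class equation to find a skew-primitive element.

\begin{prop}\label{prop:key}
Suppose that $H$ is not semisimple, that it has a semisimple sub-Hopf algebra $K$ of
index at most $p^2$, and that $s<p^2$. Then $P(\Bbbk)$ has dimension $p$ and its
composition factors are one-dimensional.
\end{prop}

\begin{proof}
By Lemma \ref{lem:cover} we may assume that $A$ is pivotal. We use induction on $N$
within the class of pivotal Hopf algebras. If $K=\Bbbk$, then $H$ is a Taft algebra
and the claim holds. So let $K\neq\Bbbk$. By Lemma \ref{lem:K}$(iii)$ and
\eqref{eq:pdiv},
\[
[H:K]\geq r\dim P(\Bbbk)\geq rp .
\]

Suppose first that $[H:K]=rp$. Then $\dim P(\Bbbk)=p$, and
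$\dim W\dim P(W)=p\,a_W$ for every simple $W$. A composition factor $W$ of $P(\Bbbk)$
has dimension less than $p$, so $a_W=1$ by Lemma \ref{lem:K}$(iv)$. Hence $\dim W$
divides $p$, and $\dim W=1$.

Otherwise $[H:K]=p^2$ and $r<p$. We show that $A$ has a nontrivial central grouplike.
Choose a central grouplike $\xi$ of order $p$ in $K^*$, and let $\xi_X$ be the scalar
by which it acts on $X\in\Irr_K$. For $j=0,1$ put
\[
R_j=\sum_{X\in\Irr_K}\xi_X^{\,j}(\dim X)\chi_X,\qquad e_j=R_j/\dim K .
\]
Then $e_0=e_K$, and $e_1$ is its image under the algebra automorphism
$k\mapsto k_1\xi(k_2)$ of $K$. So $e_1$ is an idempotent, and $\e(e_1)=\xi(e_K)=0$.
Comparing the traces of $e_1$ and $e_0$ on $\cR$ term by term gives
$\dim e_1\cR\leq\dim e_0\cR=r$. Therefore each of the sets
$\Sigma_j=\{\rho:\rho(e_j)\neq0\}$ has fewer than $p$ elements. Each is stable under
$\Gal(\overline\Q/\Q(\zeta_p))$.

By \eqref{eq:mrho} and \eqref{eq:class},
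\[
m(\St^*R_j)=\frac1{p^2}\sum_{\rho\in\Sigma_j}n_\rho\tau_\rho\rk\rho(e_j).
\]
The left sides for $j=0$ and $j=1$ are congruent, by \eqref{eq:m} and because
$\xi_X\equiv1$. The representation $\dim$ occurs only for $j=0$, and it contributes
$s^2/p^2$. This has valuation $0$, since $p\mid s$ by \eqref{eq:pdiv} and $s<p^2$.
So there is some $\rho\neq\dim$ in $\Sigma_0\cup\Sigma_1$ with
\[
v(n_\rho)+v(\tau_\rho)\leq2 .
\]
In particular $\tau_\rho$ and $f_\rho$ are nonzero. By Lemma \ref{lem:local},
$\tau_\rho\equiv s\equiv0$, so $v(n_\rho)\leq1$. By Proposition \ref{prop:cong},
$v(f_\rho)$ is an integer. Then \eqref{eq:class} shows that $v(\tau_\rho)$ is an
integer, so $v(\tau_\rho)\geq1$ and
\[
v(f_\rho)=v(N)+v(\tau_\rho)-v(n_\rho)\geq v(N).
\]
Corollary \ref{cor:central} gives a nontrivial central grouplike of $A$. Let $z$ be a
power of it of order $p$.

The Hopf algebra $A'=A/(z-1)A$ is pivotal of dimension $N/p$. By
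Lemma \ref{lem:s}$(iii)$ it has the same $P(\Bbbk)$ and the same $s$ as $A$, so it is
not semisimple. Its semisimple quotient $K^*/(z-1)K^*$ has dimension at least
$(\dim K)/p$. The induction hypothesis applies to $A'$ and finishes the proof.
\end{proof}

Next we study the case $s=p$. We use the action of $H$ on itself given by
$y\tr u=y_1uS^{-1}(y_2)$. It preserves two-sided ideals, and
\begin{equation}\label{eq:move}
yu=(y_1\tr u)\,S^{-2}(y_2),\qquad y,u\in H .
\end{equation}

\begin{lema}\label{lem:rankone}
Suppose that $s=p$ and that $H$ has a nontrivial skew-primitive element $x$ as in
\eqref{eq:x}.
\begin{enumerate}
\item[$(i)$] The order of $q$ is $p$, and $1,x,\dots,x^{p-1}$ is a basis of $H\tr1$.
\item[$(ii)$] For $0\leq i<p$ we have $y\tr x^i=\sum_{i\leq j<p}t_{ji}(y)x^j$, with
$t_{ji}\in H^*$.
\item[$(iii)$] If $x^p=0$, the coradical of $H^*$ is a sub-Hopf algebra of index $p$.
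\item[$(iv)$] If $x^p\neq0$, then $h=g^p$ is a nontrivial central grouplike. With
$b=(1-h)^{p-1}$ and $\beta=(t_{p-1,p-1})^p\in G(H^*)$, we have
\begin{equation}\label{eq:beta}
b\,S^{2p}(y)=b\,\beta(y_1)y_2,\qquad y\in H .
\end{equation}
\end{enumerate}
\end{lema}

\begin{proof}
$(i)$ Since $e$ is cocommutative, $e\tr1=e_2S^{-1}(e_1)=1$. So $H\tr1=He\tr1$ has
dimension at most $s=p$. From $S^{-1}(x)=-xg^{-1}$ we get
$x\tr x^i=(1-q^{i+1})x^{i+1}$. Thus $H\tr1$ contains $x^i$ for every $i$ less than the
order of $q$. That order is at least $p$, and $(i)$ follows.

$(ii)$ As $\e(y\tr x)=0$, part $(i)$ gives $y\tr x\in xH$. So $Hx\subseteq xH$ by
\eqref{eq:move}, and each $x^iH$ is a two-sided ideal. The sub-Hopf algebra
$T=\Bbbk\langle g,x\rangle$ is a direct summand of the left $T$-module $H$, so
$T\cap x^iH=x^iT$. Passing to the Taft algebra $T/(g^p-1)T$, we see that
$(H\tr1)\cap x^iH$ is spanned by $x^i,\dots,x^{p-1}$. This intersection is stable
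under $\tr$.

$(iii)$ The ideal $xH$ is a nilpotent Hopf ideal. By $(i)$, the identity
$y_1S^{-1}(y_2)=\e(y)$ holds in $H/xH$. So $S^2=\id$ on this quotient, and it is
semisimple. Hence $xH$ is the radical of $H$. The quotient has dimension $N/p$ because
$H$ is free over $T$.

$(iv)$ Here $x^p$ is a nonzero multiple of $1-h$. Let $\alpha=t_{p-1,p-1}$. By $(ii)$
and \eqref{eq:move}, $yx^{p-1}=x^{p-1}\eta(y)$, where $\eta(y)=\alpha(y_1)S^{-2}(y_2)$
is an automorphism of finite order. Iterating $p$ times gives
\begin{equation}\label{eq:yb}
yb=b\,\eta^p(y)=b\,\beta(y_1)S^{-2p}(y_2).
\end{equation}
In particular some power $b^k$ with $k\geq1$ is central. For a root of unity $\mu$,
the number $|1-\mu|$ determines $\mu+\mu^{-1}$. So $u=h+h^{-1}$ is a polynomial in
$b^k$, and $u$ is central.

Applying $\Delta$ to the identity $y_1uS(y_2)=\e(y)u$ yields
\[
u_1\ot y_1u_2S(y_2)=S(y_1)u_1y_2\ot u_2 .
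\]
So the span of $h$ and $h^{-1}$ is stable under the left adjoint action. Its
intersection with $\ker\e$ is spanned by $h-h^{-1}$, and $H$ acts on this line by some
$\gamma\in G(H^*)$. The element $(h-h^{-1})^2=u^2-4$ is central and nonzero, so
$\gamma^2=\e$. Since $N$ is odd, $\gamma=\e$. Thus $h-h^{-1}$ is central, and so are
$h$ and $b$. Applying $S^{2p}$ to \eqref{eq:yb} now gives \eqref{eq:beta}.
\end{proof}

\begin{prop}\label{prop:rankone}
If $s=p$ and $H$ has a nontrivial skew-primitive element, then the coradical of $H$
or of $H^*$ is a sub-Hopf algebra of index $p$.
\end{prop}

\begin{proof}
We keep the notation of Lemma \ref{lem:rankone}. The $t_{ji}$ are matrix coefficients
of a triangular representation, so the $t_{ii}$ are grouplike, $t_{00}=\e$, and
$\Delta(t_{j0})=\sum_{i\leq j}t_{ji}\ot t_{i0}$. Thus $t_{10}$ is skew-primitive. It is
nontrivial because $t_{10}(x)=1-q$, while every element of $G(H^*)$ vanishes on $x$.
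As $s(H^*)=p$, the lemma also applies to $H^*$, with a pair $(\chi,x')$ in place of
$(g,x)$. By part $(iii)$ it suffices to show that $x^p$ and $(x')^p$ are not both
nonzero. Suppose that they are.

The map $a\mapsto a\tr\e$ on $H^*$ is the transpose of $y\mapsto y\tr1$. So the left
coideal $H^*\tr\e$ has the two bases $(t_{j0})_{j<p}$ and $((x')^i)_{i<p}$. Comparing
composition factors, we find that the $t_{jj}$ are the distinct elements
$\e,\chi,\dots,\chi^{p-1}$ in some order. Hence $\beta=(\chi^p)^i$ with $0<i<p$. By
part $(iv)$ for $H^*$, the grouplike $\beta$ is central and nontrivial.

Now apply $S$ to \eqref{eq:beta} and replace $S(y)$ by $y$. Since $S(b)=h^{1-p}b$ and
$\beta$ is central, this gives
\[
b\,S^{2p}(y)=b\,y_1\beta^{-1}(y_2)=b\,\beta^{-1}(y_1)y_2 .
\]
Thus $b\,\beta(y_1)y_2=b\,\beta^{-1}(y_1)y_2$ for all $y$. Convolving with $S$ gives
$\beta=\beta^{-1}$. This is impossible, since $\beta\neq\e$ has odd order.
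\end{proof}

\begin{theorem}\label{thm:main}
Let $p$ be an odd prime and $H$ a nonsemisimple Hopf algebra of dimension $p^n$. Let
$K$ be a semisimple sub-Hopf algebra of index at most $p^2$. Then either $H_0=K$, or
the coradical of $H$ or of $H^*$ is a sub-Hopf algebra of index $p$. In particular,
$H$ or $H^*$ has the Chevalley property.
\end{theorem}

\begin{proof}
If $H_0\neq K$, then $s<p^2$ by Lemma \ref{lem:s}$(ii)$. By
Proposition \ref{prop:key}, $P(\Bbbk)$ has dimension $p$ and one-dimensional
composition factors. So $H$ has a nontrivial skew-primitive element, and $s=p$ by
Proposition \ref{prop:onedim}. Now apply Proposition \ref{prop:rankone}.
\end{proof}

If $H$ is not semisimple, then $G(H)$ or $G(H^*)$ is nontrivial. For otherwise
$S^4=\id$, and then $S^2=\id$ by Proposition \ref{prop:antipode}. So for $n=3$ the
theorem always applies to $H$ or to $H^*$. The resulting coradical has dimension at
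most $p^2$, so it is a group algebra.

\begin{cor}\label{cor:p3}
Every Hopf algebra of dimension $p^3$ is semisimple, pointed or copointed. \qed
\end{cor}

The bound $p^2$ in Theorem \ref{thm:main} cannot be raised. Nonpointed Hopf algebras
with nonpointed duals, built from Frobenius-Lusztig kernels, go back to M\"uller
\cite{Mu}. We claim no novelty for the following example, but include the
verification.

\begin{example}\label{ex:sharp}
For each $n\geq4$ there is a Hopf algebra of dimension $p^n$ with $p^{n-3}$
grouplikes such that neither it nor its dual has the Chevalley property.

We use two remarks. First, the Chevalley property passes to sub-Hopf algebras. Second,
if a nonsemisimple Hopf algebra $L$ has a simple projective module $W$, then $L^*$
does not have the property. For otherwise $W\ot W^*$ would be semisimple and
projective, and it contains $\Bbbk$.

Let $E,F,k$ be the usual generators of $\uq$, with $q$ of order $p$, and choose
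$\omega$ with $\omega^p=q^2$. Adjoin a grouplike $\gamma$ with
\[
\gamma^p=k,\qquad\gamma E=\omega E\gamma,\qquad\gamma F=\omega^{-1}F\gamma .
\]
The resulting Hopf algebra $U$ has dimension $p^4$ and is a crossed product of $\uq$
with $C_p$. The block of the Steinberg module of $\uq$ generates a semisimple direct
factor of $U$. So $U$ has a simple projective module.

The dual of $B=\Bbbk\langle\gamma,E\rangle$ has the presentation of $\mathbf r(q')$,
for a suitable $q'$, except that $x^p=0$. The algebra with $x^p=1$ instead is a
bi-Galois object for $\mathbf r(q')$ and $B^*$, so $\mathbf r(q')$ is a cocycle
deformation of $B^*$; see \cite{Ma3}. Dually, there is a Drinfeld twist $J\in B\ot B$
with $B^J\cong\mathbf r(q')^*$.

Now $U^J$ contains $\mathbf r(q')^*$, which has $p$ grouplikes and lacks the Chevalley
property. Also $U^J=U$ as an algebra, so $(U^J)^*$ lacks it too. Hence
$U^J\ot\Bbbk C_{p^{n-4}}$ and its dual both lack the property. It has at least
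$p^{n-3}$ grouplikes, and no more by Theorem \ref{thm:main}.
\end{example}

\subsection{Some general results for dimension $p^4$}

\begin{prop}\label{prop:p4}
Let $\dim H=p^4$, and suppose that neither $H$ nor $H^*$ has the Chevalley property.
Then $G(H)$ and $G(H^*)$ have order at most $p$. If $H^*$ has a nontrivial central
grouplike, then there is an exact sequence
$\uq\hookrightarrow H\twoheadrightarrow\Bbbk C_p$.
\end{prop}

\begin{proof}
The first claim is immediate from Theorem \ref{thm:main}. A central grouplike of
order $p$ in $H^*$ gives an exact sequence
$H'\hookrightarrow H\twoheadrightarrow\Bbbk C_p$. Here $H'$ has dimension $p^3$, and
it is not semisimple by Lemma \ref{lem:s}$(iii)$. Finite dimensional extensions are
cleft \cite{Sch}, so $H=\bigoplus_{i<p}H'u^i$, where $u$ is a unit that normalizes
$H'$ and $u^p\in H'$.

Conjugation by $u$ permutes the algebra maps $H'\to\Bbbk$ in orbits of size $1$ or
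$p$, and it fixes $\e$. The number of these maps is a power of $p$. If there were more
than one, at least $p$ of them would be fixed. Each fixed one extends to $H$ in $p$
ways, which would give $|G(H^*)|\geq p^2$. So $\e$ is the only one. By
Corollary \ref{cor:p3} and Subsection \ref{subsec:known}, $H'\cong\uq$.
\end{proof}

\subsection{Hopf algebras of dimension $81$}
For $p=3$ the central grouplike required in Proposition \ref{prop:p4} always exists,
in $H$ or in $H^*$.

\begin{theorem}\label{thm:81}
Let $H$ be a Hopf algebra of dimension $81$. Then $H$ or $H^*$ has the Chevalley
property, or $H$ or $H^*$ is an extension of $\uq$ by $\Bbbk C_3$.
\end{theorem}

\begin{proof}
Suppose not. By Proposition \ref{prop:p4}, neither $H$ nor $H^*$ has a nontrivial
central grouplike. After dualizing if necessary, $G=G(H)=\langle g\rangle$ has order
$3$. By Proposition \ref{prop:onedim}, $P(\Bbbk)$ has a composition factor of
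dimension greater than $1$. Its top and socle are one-dimensional, so
$c_0=\dim P(\Bbbk)$ is a multiple of $3$ with $c_0\geq6$.

Let $O_0=G,O_1,\dots,O_{r-1}$ be the orbits of $G$ on the simple modules under tensor
product on the left. For $W\in O_i$ with stabilizer $G_W$, put
$c_i=\dim W\dim P(W)/|G_W|$. By Lemma \ref{lem:K} with $K=\Bbbk G$,
\[
c_0+\dots+c_{r-1}=27,\qquad c_i\geq c_0 .
\]
Recall that $G_W=1$ unless $3\mid\dim W$, and that $\dim P(W)\geq2\dim W$ unless $W$
is projective. A nonprojective $W$ of dimension at least $4$ would give $c_i\geq24$,
which is too large. So nonprojective simple modules have dimension at most $3$.

We shall also use the following observation.
\begin{itemize}
\item[$(*)$] If there is a nonsplit extension between one-dimensional modules, then
$P(\Bbbk)$ has at least four one-dimensional composition factors.
\end{itemize}
Indeed $H$ then contains a Taft algebra of dimension $9$. This gives a proper quotient
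of $P(\Bbbk)$ with three such factors, and the socle is a fourth.

\emph{There is no simple module of dimension $2$.} An orbit of such modules has
$c_i\geq6$, so they are not projective, and $c_i$ is even and at least $8$. If there
were two such orbits, then $r=3$ and $c_0$ would be odd. Then $c_0\geq9$ and
$\sum c_i\geq29$, which is impossible. So if $W$ is simple of dimension $2$, the
modules $g^i\ot W$ are the only such modules.

By Lemma \ref{lem:local}, $\chi_W$ is a unit of $\cR_\Z/3\cR_\Z$. The unit group of
this ring is the product of $\{\pm1\}$ and a $3$-group. As $\chi_W$ normalizes $G$, it
centralizes $G$, so $W\ot g\cong g\ot W$. If $W^*\cong g^k\ot W$, then
$(g^i\ot W)^*\cong g^{k-i}\ot W$. We may therefore assume that $W^*\cong W$. The
coefficient coalgebra of $W$ is then stable under $S$ and under conjugation by $g$.
Let $L$ be the sub-Hopf algebra it generates.

Suppose $L=H$. By \cite[Proposition 1.3]{Na}, a nonsemisimple Hopf algebra generated
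by an $S$-stable simple subcoalgebra of dimension $4$ fits into a central exact
sequence $\Bbbk^\Gamma\hookrightarrow H\twoheadrightarrow\overline H$, with $\Gamma$ a
finite group and $\overline H{}^*$ pointed. Here $\Gamma$ is a $3$-group. It is
trivial, since $H$ has no nontrivial central grouplike. So $H^*$ is pointed, a
contradiction.

Suppose $L\neq H$. By Corollary \ref{cor:p3} and Subsection \ref{subsec:known},
$L\cong\uq^*$, so $g\notin L$. The subcoalgebras $L$, $Lg$, $Lg^2$ have no simple
comodule in common, because $g^i$ is a composition factor of $V^*\ot V\ot g^i$. Hence
$H=L\oplus Lg\oplus Lg^2$. This is an algebra grading by subcoalgebras, so it defines
a nontrivial central grouplike of $H^*$. This is again a contradiction.

Thus every composition factor of $P(\Bbbk)$ has dimension $1$ or $3$, and dimension
$3$ occurs.

\emph{We have $c_0\geq9$.} If $c_0=6$, then
$\operatorname{rad}P(\Bbbk)/\operatorname{soc}P(\Bbbk)$ has two composition factors,
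of dimensions $1$ and $3$. The one-dimensional factor is a submodule or a quotient, so
$(*)$ applies. But $P(\Bbbk)$ has only three one-dimensional factors. Therefore
$c_0\geq9$, and $r$ is $2$ or $3$.

For $W\in O_i$ put $u_i=e_{\Bbbk G}\,\chi_W/\dim W$. These elements form a basis of
$e_{\Bbbk G}\cR$, and $27e=\sum c_iu_i$.

\emph{The case $r=2$.} Here $(c_0,c_1)$ is $(9,18)$ or $(12,15)$, and $W\in O_1$ has
dimension $3$. Right multiplication by $\chi_W/3$ sends $u_0$ to $u_1$ and fixes $e$.
So $\chi_W$ has trace $3(1-c_0/c_1)$ on $e_{\Bbbk G}\cR$. This is not an algebraic
integer, a contradiction.

\emph{The case $r=3$.} Here $c_0=c_1=c_2=9$. Right multiplication by $G$ permutes the
two orbits $O_1$ and $O_2$, and so fixes each. By the equality case of
Lemma \ref{lem:K}$(ii)$, for $i\neq0$ the product $u_iu_j$ is a convex combination of
the $u_k$ with $k\neq j$. From $u_1e=e$ we get $u_1^2+u_1u_2=u_0+u_2$. Therefore
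$u_1u_2=u_0$ and $u_1^2=u_2$, and likewise $u_2^2=u_1$.

It follows that duality interchanges $O_1$ and $O_2$, and that for $W\in O_1$ all
composition factors of $W\ot W^*$ are one-dimensional. This module has dimension at
least $9$, and its socle has dimension at most $3$. So $(*)$ applies. Also
$P(\Bbbk)^*\cong g^i\ot P(\Bbbk)$ for some $i$, so $P(\Bbbk)$ has composition factors
in both $O_1$ and $O_2$. Then $c_0\geq4+3+3$, which is the final contradiction.
\end{proof}

\begin{remark}
By Theorem \ref{thm:81}, up to duality a Hopf algebra of dimension $81$ is of one of
the following kinds:
\begin{enumerate}
\item[$(a)$] semisimple;
\item[$(b)$] pointed, with $3$ or $9$ grouplikes;
\item[$(c)$] with coradical a sub-Hopf algebra of dimension $27$;
\item[$(d)$] an extension of $\uq$ by $\Bbbk C_3$.
\end{enumerate}
Example \ref{ex:sharp} shows that $(d)$ cannot be omitted. We have not enumerated the
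isomorphism classes of each kind. For $p\geq5$, Proposition \ref{prop:p4} gives the
analogous list in dimension $p^4$, except possibly when $G(H)$ and $G(H^*)$ both have
order at most $p$ and neither contains a nontrivial element central in its Hopf
algebra. We do not know whether such a Hopf algebra, or its dual, must be pointed.
\end{remark}

\end{document}
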